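\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rich}[1]{\mathring{\mathcal{R}}_{#1}}
\newcommand{\low}[1]{\overline{#1}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ext}{Ext}

\title[A short proof of Leclerc's conjecture in type A]{A short proof of Leclerc's conjecture for type A Richardson varieties}
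\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leclerc attached to each open Richardson variety a cluster subalgebra of its coordinate ring, and conjectured that it is the whole ring. Serhiyenko and Sherman-Bennett proved this in type A by matching Leclerc's seed with a seed of a second, independently constructed cluster structure. We give a direct proof which needs no second cluster structure and never computes a quiver. Descending from an opposite Schubert cell one divisor at a time, we show that every nonzero Pl\"ucker coordinate is a cluster monomial. Apart from Leclerc's construction, the only input from cluster theory is the Laurent phenomenon.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the coordinate rings of the open Richardson varieties $\rich{v,w}$, where $v\le w$ are permutations in $S_n$. These affine varieties stratify the variety of complete flags in $\C^n$. A cluster structure on $\rich{v,w}$ is a seed $\Sigma$ whose cluster algebra $\cA(\Sigma)$, in the sense of Fomin--Zelevinsky \cite{FZ02}, equals $\C[\rich{v,w}]$.

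Using modules over a preprojective algebra, Leclerc \cite{Lec16} produced a seed $\Sigma_{v,\bw}$ from each reduced expression $\bw$ for $w$. He proved that $\cA(\Sigma_{v,\bw})\subset\C[\rich{v,w}]$ and conjectured equality. After work on Schubert and positroid varieties in the Grassmannian \cite{SSBW19,GL19}, the conjecture was settled in type A by Serhiyenko and Sherman-Bennett. Our purpose is to give a short proof of their theorem.

\begin{maintheorem}[{\cite[Theorem A]{SSB}}]\label{thm:A}
For all $v\le w$ in $S_n$ and every reduced expression $\bw$ for $w$,
\[\cA(\Sigma_{v,\bw})=\C[\rich{v,w}].\]
The seeds $\Sigma_{v,\bw}$ for the various reduced expressions of $w$ are related by mutations.
\end{maintheorem}

The proof in \cite{SSB} factors chamber minors and determines irreducible morphisms in order to identify $\Sigma_{v,\bw}$, via the twist map \cite{GL22}, with a seed of Ingermanson. It then invokes Ingermanson's upper cluster structure \cite{Ing19} and the local acyclicity of her quiver \cite{GLSBS,Mul13}. We use none of these ingredients. Instead we exhibit generators of $\C[\rich{v,w}]$ inside the cluster algebra. Let $p_J$ denote the Pl\"ucker coordinates, normalized as in Section~\ref{sec:rich}. Throughout, a cluster monomial may contain negative powers of frozen variables.

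\begin{maintheorem}\label{thm:B}
On $\rich{v,w}$, each Pl\"ucker coordinate $p_J$ is either zero or a cluster monomial of $\cA(\Sigma_{v,\bw})$.
\end{maintheorem}

We prove Theorem~\ref{thm:B} by fixing $v$ and decreasing $w$. When $w=w_0$, every nonconstant $p_J$ is a chamber minor for a suitable reduced expression. When $s_iw>w$, the seed for $(v,s_iw)$ has just one more variable than the seed for $(v,w)$. This variable $f$ is frozen, and restricting a function from $\rich{v,s_iw}$ to the boundary divisor $\rich{v,w}$ amounts to taking its lowest term in $f$. The Laurent phenomenon then forces lowest terms of cluster monomials to be cluster monomials (Proposition~\ref{prop:low}).

We now describe the closest earlier work. There is a second known route to Leclerc's conjecture, which also covers types D and E. Bi \cite{Bi26} uses quiver Hecke algebras to identify Leclerc's seed with M\'enard's \cite{Men22}, and M\'enard's seed gives a cluster structure by the theory of weaves \cite{CGGLSS}. The idea of reaching a Richardson seed by freezing and deleting vertices of a larger seed occurs in \cite{Men22,CK22,BY25}. There $w$ is fixed and $v$ increases, which requires an explicit sequence of mutations at each step. Proposition~\ref{prop:low} is a variant of Qin's theorem that freezing operators preserve cluster monomials \cite{Qin24a,Qin24b}. Qin also uses these operators to transfer equalities between cluster and upper cluster algebras. Our proof of the variant needs no scattering diagrams, categorification or sign-coherence; its final divisibility argument is in the spirit of \cite{BFZ05} and \cite[Section 6.2]{SSB}. The analogue of Theorem~\ref{thm:B} for positroid varieties appears in \cite{MMSV}. Finally, for independence of the reduced expression we follow the strategy of \cite[Lemma 4.1, Proposition 7.1]{SSB}, but avoid its case analysis. We treat only type A, and we do not reprove the results of \cite{SSB} on Ingermanson's seed or on total positivity.

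Section~\ref{sec:background} collects facts on Richardson varieties and chamber minors, and Section~\ref{sec:leclerc} states what we use from \cite{Lec16}. In Section~\ref{sec:seeds} we compare Leclerc's seeds for different words. Section~\ref{sec:low} proves the statement on lowest terms, and Section~\ref{sec:finish} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Background}\label{sec:background}

We write $[i]=\{1,\dots,i\}$ and $u[i]=\{u(1),\dots,u(i)\}$ for $u\in S_n$. The simple transpositions are $s_1,\dots,s_{n-1}$, the length function is $\ell$, and the longest permutation is $w_0$. Permutations are compared in the Bruhat order. For subsets $I,J\subset[n]$ of equal size, $I\le J$ means that for each $a$, the $a$th smallest element of $I$ is at most the $a$th smallest element of $J$. A permutation $v$ is fixed throughout.

\subsection{Background on Richardson varieties}\label{sec:rich}

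Let $B$, $B_-$ and $N$ be the groups of upper triangular, lower triangular and upper unitriangular matrices in $G=SL_n(\C)$. Let $\Delta_{I,J}$ be the minor with rows $I$ and columns $J$. Like Leclerc, we use the flag variety\footnote{In \cite{SSB} the flag variety is $G/B$, and Leclerc's seed is transported along a fixed isomorphism of Richardson varieties. This makes no difference to Theorem~\ref{thm:A}.} $B_-\backslash G$, and set
\[C_w=B_-\backslash B_-wB_-,\qquad C^v=B_-\backslash B_-vB,\qquad \rich{v,w}=C^v\cap C_w.\]
Let $\dot v\in G$ be a signed permutation matrix lifting $v$. We need three classical facts; see \cite[Section 2]{Lec16}, \cite[Chapter 10]{Ful97} and \cite{Ric92}, respectively.
\begin{enumerate}
\item[(R1)] The map $g\mapsto B_-\dot vg$ is an isomorphism from $N\cap\dot v^{-1}N\dot v$ to $C^v$.
\item[(R2)] The homogeneous coordinate $\Delta_{[i],J}$ vanishes on $\overline{C_w}$ unless $J\le w^{-1}[i]$. The cell $C_w$ is the locus in $\overline{C_w}$ where $\Delta_{[i],w^{-1}[i]}\ne0$ for all $i$.
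\item[(R3)] If $v\le w$, then $\overline{C^v}\cap\overline{C_w}$ is irreducible, and $\rich{v,w}$ is a nonempty open subset of it.
\end{enumerate}
By (R1), we may view $C^v$, and hence every $\rich{v,w}$, as a subvariety of $N$. For $J\subset[n]$ of size $i\in[n-1]$, the \emph{Pl\"ucker coordinate} $p_J$ is
\[p_J:=\Delta_{v^{-1}[i],J}\in\C[N],\qquad\text{so that}\qquad p_J(g)=\pm\Delta_{[i],J}(\dot vg).\]
It is the zero function on $N$ unless $v^{-1}[i]\le J$.

\begin{lemma}\label{lem:generators}
The algebra $\C[\rich{v,w}]$ is generated by the $p_J$ and the inverses of the $p_{w^{-1}[i]}$.
\end{lemma}

\begin{proof}
For $g\in C^v$, the matrix $\dot vg\dot v^{-1}$ is upper unitriangular. For $i<j$, its $(i,j)$ entry therefore equals its minor on rows $[i]$ and columns $[i-1]\cup\{j\}$, which is $\pm p_J(g)$ for some $J$. So the $p_J$ generate $\C[C^v]$. By (R2), $\rich{v,w}$ is the nonvanishing locus of $\prod_ip_{w^{-1}[i]}$ in the closed subvariety $C^v\cap\overline{C_w}$ of $C^v$.
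\end{proof}

\begin{lemma}\label{lem:Y}
Suppose $v\le w<w^+=s_iw$. Then $Y=\rich{v,w}\sqcup\rich{v,w^+}$ is an affine variety in which $\rich{v,w}$ is closed and $\rich{v,w^+}$ is dense.
\end{lemma}

\begin{proof}
Let $H=B_-\cup B_-s_iB_-$ be the minimal parabolic subgroup, and let $\pi:B_-\backslash G\to H\backslash G$ be the projection. Then $C_w\sqcup C_{w^+}=\pi^{-1}(Z)$, where the Schubert cell $Z=H\backslash HwB_-$ is an affine space. Hence $Y$ is isomorphic to the closed subvariety $\{(g,z):\pi(g)=z\}$ of $C^v\times Z$, and so it is affine. The set $\pi^{-1}(Z)$ is open in its closure $\overline{C_{w^+}}$. Thus $Y$ is open in $\overline{C^v}\cap\overline{C_{w^+}}$, and the remaining claims follow from (R3).
\end{proof}

\subsection{Background on subexpressions and chamber minors}

Let $x\triangleleft s_i$ be the shorter of the permutations $x$ and $xs_i$. These operators satisfy the braid and commutation relations, since both sides of such a relation send $x$ to the shortest element of the coset $x\langle s_i,s_j\rangle$. So we may define $x\triangleleft u$ by applying the letters of any reduced expression for $u$ from left to right. The lifting property of the Bruhat order gives
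\begin{equation}\label{eq:lifting}
v\triangleleft u=e\qquad\text{whenever } v^{-1}\le u.
\end{equation}

\begin{definition}
Let $v\le w$, and let $\bw=s_{i_\ell}\cdots s_{i_1}$ be a reduced expression for $w$, numbered from the right. For $0\le k\le\ell$, put
\[w^{(k)}=s_{i_1}\cdots s_{i_k},\qquad v^{(k)}=v^{-1}(v\triangleleft w^{(k)}).\]
A position $k\in[\ell]$ is \emph{solid} if $v^{(k)}=v^{(k-1)}$, and \emph{hollow} if $v^{(k)}=v^{(k-1)}s_{i_k}$. The $k$th \emph{chamber minor} is $\Delta_{I_k,J_k}\in\C[N]$, where
\[I_k=v^{(k)}[i_k],\qquad J_k=w^{(k)}[i_k].\]
\end{definition}

The letters in hollow positions form the rightmost reduced subexpression for $v$ in $\bw$, also called the positive distinguished subexpression. Our chamber minors are the right chamber minors of \cite{SSB}, listed in the opposite order.

\begin{lemma}\label{lem:chambers}\
\begin{enumerate}
\item The set $I_k$ depends only on $v$ and $J_k$.
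\item If $v^{-1}[i_k]\le J_k$, then $\Delta_{I_k,J_k}=p_{J_k}$.
\item Let $v'=(v^{(k)})^{-1}$. Replacing $(v,\bw)$ by $(v',s_{i_k}\cdots s_{i_1})$ does not change $v^{(1)},\dots,v^{(k)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $i=i_k$. The permutations $u$ with $u[i]=J_k$ are connected by right multiplications by the $s_j$ with $j\ne i$. Each such multiplication either fixes $v\triangleleft u$ or multiplies it on the right by $s_j$. Hence $I_k=v^{-1}(v\triangleleft u)[i]$ for every such $u$, which proves (1). For (2), take the longest such $u$. Then $v^{-1}\le u$, so $I_k=v^{-1}[i]$ by \eqref{eq:lifting}.

For (3), let $j\le k$. Lengths add in the factorization $vv^{(j-1)}=(vv^{(k)})(v'v^{(j-1)})$, whose second factor is the product of the hollow letters in positions $k,\dots,j$. If $j$ is hollow, then $s_{i_j}$ is a right descent of the second factor. If $j$ is solid, then $s_{i_j}$ is not a right descent of the product, and hence not of the second factor. So the recursions for $v$ and $v'$ make the same choices.
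\end{proof}

\section{Leclerc's cluster algebra}\label{sec:leclerc}

\subsection{Cluster algebras}

A \emph{seed} $\Sigma$ consists of a quiver without loops or $2$-cycles, whose vertices are declared mutable or frozen, and a \emph{cluster} $\bx$ of algebraically independent elements of a field, one for each vertex. We ignore arrows between frozen vertices. Mutation at a mutable vertex $k$ changes the quiver by the usual rule, and replaces $x_k$ by the element $x_k'$ given by the \emph{exchange relation}
\[x_kx_k'=\prod_{i\to k}x_i+\prod_{k\to i}x_i.\]
The clusters of $\cA(\Sigma)$ are those reached from $\Sigma$ by mutations. The $\C$-algebra $\cA(\Sigma)$ is generated by their elements and the inverses of the frozen variables. A \emph{cluster monomial} is a Laurent monomial in one cluster in which the mutable variables have nonnegative exponents. Laurent monomials always have coefficient $1$. The Laurent phenomenon \cite[Theorem 3.1]{FZ02} says that $\cA(\Sigma)\subset\C[\bx^{\pm1}]$ for each cluster $\bx$.

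We consider only quivers with no isolated mutable vertex, a property preserved by mutation. The two monomials in an exchange relation are then distinct, so their sum is not a unit of $\C[x_i^{\pm1}:i\ne k]$. We will combine this with the following observation.

\begin{lemma}\label{lem:divide}
Let $D$ be a domain, $x$ an indeterminate, and $x'=P/x$ with $0\ne P\in D$. If $c\in D$ and $a>0$ satisfy $cx^{-a}\in D[(x')^{\pm1}]$, then $P^a$ divides $c$ in $D$.
\end{lemma}

\begin{proof}
We have $cx^{-a}=(c/P^a)(x')^a$, and $x'$ is transcendental over the fraction field of $D$.
\end{proof}

\subsection{Leclerc's seeds}

Each finite-dimensional module $U$ over the preprojective algebra of type $A_{n-1}$ has a cluster character $\varphi_U\in\C[N]$, and $\varphi_{U\oplus U'}=\varphi_U\varphi_{U'}$. Each pair $I\le J$ determines a module $U_{I,J}$ with character $\Delta_{I,J}$. Its description by a skew shape \cite[Section 3.3]{SSB} will not be needed. The \emph{chamber modules} of $(v,\bw)$ are $U_k=U_{I_k,J_k}$.

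Leclerc works in the Frobenius category $\cC_{v,w}=\cC^v\cap\cC_w$, a full extension-closed subcategory of the module category. Here $\cC^v$ depends only on $v$, while $\cC_w$ consists of the quotients of direct sums of the modules $U_{[i_k],J_k}$ for $k\in[\ell]$. In particular,
\begin{equation}\label{eq:inclusion}
\cC_{v,w}\subset\cC_{v,s_iw}\qquad\text{if } s_iw>w.
\end{equation}
A basic cluster tilting object $T$ of $\cC_{v,w}$ defines a seed. Its variables are the characters of the indecomposable summands of $T$, and its quiver records the irreducible morphisms in $\add T$. Every indecomposable projective-injective object is a summand of $T$, and these summands are the frozen vertices.

The next theorem lists what we use about these seeds. Part (d) expresses the fact that $\cC_{v,w}$ has a cluster structure in the sense of \cite{BIRS}, with cluster character $\varphi$.

\begin{theorem}[{\cite[Corollary 3.11, Proposition 4.3, Corollary 4.4, Theorem 4.5]{Lec16}}]\label{thm:Lec}
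Let $v\le w$, and let $\bw$ be a reduced expression for $w$.
\begin{enumerate}
\item[(a)] Up to isomorphism, $U_1\oplus\cdots\oplus U_\ell$ has exactly $\ell(w)-\ell(v)$ indecomposable summands. Their direct sum $T_{v,\bw}$ is a cluster tilting object of $\cC_{v,w}$. We denote its seed by $\Sigma_{v,\bw}$.
\item[(b)] The indecomposable projective-injective objects of $\cC_{v,w}$ are the indecomposable summands of the modules $U_{v^{-1}[i],w^{-1}[i]}$ for $i\in[n-1]$.
\item[(c)] Restriction from $N$ to $\rich{v,w}$ defines an injective homomorphism $\cA(\Sigma_{v,\bw})\to\C[\rich{v,w}]$.
\item[(d)] Let $X$ be a non-projective indecomposable summand of a basic cluster tilting object $T$ of $\cC_{v,w}$. There is a unique indecomposable $X^*\not\cong X$ such that $(T/X)\oplus X^*$ is cluster tilting, and its seed is the mutation at $X$ of the seed of $T$. There are non-split exact sequences in $\cC_{v,w}$
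\[0\to X\xrightarrow{\alpha}E\to X^*\to0,\qquad 0\to X^*\to E'\xrightarrow{\beta}X\to0,\]
where $\alpha$ and $\beta$ are the minimal left and right $\add(T/X)$-approximations of $X$. The indecomposable summands of $E$ (resp.\ $E'$), with multiplicity, give the arrows out of (resp.\ into) $X$.
\end{enumerate}
\end{theorem}

By (a), every chamber minor is a cluster monomial. By (b), each $p_{w^{-1}[i]}$ is a product of frozen variables. By (c), the cluster of $\Sigma_{v,\bw}$ remains algebraically independent on $\rich{v,w}$. Since $E\neq0$ in (d), no mutable vertex is isolated. The equality in Theorem~\ref{thm:A} means that the map in (c) is surjective.

\section{Correspondence between seeds}\label{sec:seeds}

In this section we see how $\Sigma_{v,\bw}$ responds to a change of reduced expression, and to the addition of a letter on the left.

\subsection{Changing the reduced expression}

\begin{lemma}\label{lem:count}
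Up to isomorphism, the number of indecomposable summands of $U_k$ which do not occur in $U_1\oplus\cdots\oplus U_{k-1}$ is $1$ if $k$ is solid, and $0$ if $k$ is hollow.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chambers}(3) and Theorem~\ref{thm:Lec}(a), the module $U_1\oplus\cdots\oplus U_k$ has $k-\ell(v^{(k)})$ nonisomorphic indecomposable summands. This is the number of solid positions in $[k]$.
\end{proof}

In particular, one obtains the same seed by using only the solid positions, as is done in \cite{SSB}.

\begin{proposition}\label{prop:words}
If $\bw$ and $\bw'$ are reduced expressions for $w$, then $\Sigma_{v,\bw}$ and $\Sigma_{v,\bw'}$ are related by mutations.
\end{proposition}

\begin{proof}
We may assume that the two words differ by one commutation or braid move. By Lemma~\ref{lem:chambers}(1), the module $U_k$ is determined by $J_k$. A commutation move only permutes the sets $J_k$, so it does not change the seed. Consider a braid move which changes $(i_k,i_{k+1},i_{k+2})$ from $(i,j,i)$ to $(j,i,j)$. It fixes $u=w^{(k+2)}$, so it swaps $J_{k+1}=u[j]$ with $J_{k+2}=u[i]$. The only other set it affects is $J_k$.

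Thus the set $\mathcal S$ of indecomposable summands of $\bigoplus_{m\ne k}U_m$ is the same for both words. By Lemma~\ref{lem:count}, each of $T_{v,\bw}$ and $T_{v,\bw'}$ has at most one summand outside $\mathcal S$. They have equally many summands, so they either coincide or differ in exactly one summand. In the second case that summand is not projective-injective, and the seeds differ by one mutation by Theorem~\ref{thm:Lec}(d).
\end{proof}

\subsection{Exchange relations are stable under left multiplication}

\begin{proposition}\label{prop:nested}
Suppose $v\le w<w^+=s_iw$, and put $\bw^+=s_i\bw$.
\begin{enumerate}
\item The cluster of $\Sigma_{v,\bw^+}$ consists of the cluster of $\Sigma_{v,\bw}$ and one further variable $f\in\C[N]$. This variable is frozen, and it vanishes on $\rich{v,w}$.
\item Each mutable vertex of $\Sigma_{v,\bw}$ is mutable in $\Sigma_{v,\bw^+}$, with the same incident arrows. In particular, it is not adjacent to $f$.
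\end{enumerate}
\end{proposition}

\begin{proof}
The chamber modules of $\bw^+$ are those of $\bw$, followed by $U_{v^{-1}[i],(w^+)^{-1}[i]}$. By Theorem~\ref{thm:Lec}(a) and (b), we get $T_{v,\bw^+}=T_{v,\bw}\oplus F$, where $F$ is indecomposable and projective-injective in $\cC_{v,w^+}$. Put $f=\varphi_F$. Since $(w^+)^{-1}[i]>w^{-1}[i]$, the last chamber minor $p_{(w^+)^{-1}[i]}$ vanishes on $\rich{v,w}$ by (R2). This minor is a monomial in $f$ and the variables of $\Sigma_{v,\bw}$. The latter are nonzero functions on the irreducible variety $\rich{v,w}$, so $f$ vanishes there. This proves (1).

Let $X$ be a mutable summand of $T_{v,\bw}$, with exact sequences as in Theorem~\ref{thm:Lec}(d). By \eqref{eq:inclusion}, they are non-split sequences in $\cC_{v,w^+}$, so $X$ remains mutable. Since $\Ext^1(X^*,F)=0$, every map $X\to F$ factors through $\alpha$. Since $\Ext^1(F,X^*)=0$, every map $F\to X$ factors through $\beta$. Minimality is a property of the map alone, so $\alpha$ and $\beta$ are also the minimal $\add(T_{v,\bw^+}/X)$-approximations of $X$. This proves (2).
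\end{proof}

\section{Lowest terms of cluster monomials}\label{sec:low}

This section is about cluster algebras in general. Let $\Sigma$ be a seed with a frozen variable $f$, and let $K$ be the field generated over $\C$ by the other variables of $\Sigma$. For nonzero $g\in K(f)$, expand $g=g_af^a+g_{a+1}f^{a+1}+\cdots$ with coefficients in $K$ and $g_a\ne0$. We call $a$ the \emph{order} of $g$, and
\[\low g:=g_af^a\]
its \emph{lowest term}. The map $g\mapsto\low g$ is multiplicative. For a cluster $\bx$, we write $\low\bx$ for the tuple of lowest terms.

Let $\Sigma^\circ$ be a seed obtained from $\Sigma$ by freezing some vertices, such that no mutable vertex of $\Sigma^\circ$ is adjacent to $f$. Mutations of $\Sigma^\circ$ never change the arrows at $f$. So each cluster of $\cA(\Sigma^\circ)$ is a cluster of $\cA(\Sigma)$ which consists of $f$ and elements of $K$. In particular, each cluster variable of $\cA(\Sigma^\circ)$ is its own lowest term.

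\begin{proposition}\label{prop:low}
Assume that
\begin{equation}\label{eq:hyp}
\text{for each frozen variable $z$ of $\Sigma^\circ$, there is $g\in\cA(\Sigma)$ with $\low g=z^{-1}$.}\tag{$*$}
\end{equation}
Then the lowest term of any cluster monomial of $\cA(\Sigma)$ is a cluster monomial of $\cA(\Sigma^\circ)$.
\end{proposition}

We first show that the Laurent phenomenon passes to lowest terms in two ways.

\begin{lemma}\label{lem:laurent}
Let $g\in\cA(\Sigma)$ be nonzero.
\begin{enumerate}
\item If $\bz$ is a cluster of $\cA(\Sigma^\circ)$, then $\low g\in\C[\bz^{\pm1}]$. If moreover $\low g$ is a Laurent monomial in $\bz$, then the exponents of the variables that are mutable in $\cA(\Sigma^\circ)$ are nonnegative.
\item If $\bx$ is a cluster of $\cA(\Sigma)$ and $\low\bx$ is algebraically independent, then $\low g\in\C[\low\bx^{\pm1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $g\in\C[\bz^{\pm1}]$, and $\low g$ is the sum of the terms with the smallest exponent of $f$. The same holds for the cluster obtained from $\bz$ by mutation at any mutable $z_j$. As the exchange binomial is not a unit, Lemma~\ref{lem:divide} shows that a Laurent monomial $\low g$ cannot contain a negative power of $z_j$.

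(2) Write $g=\sum_{\mathbf a}c_{\mathbf a}\bx^{\mathbf a}$ with all $c_{\mathbf a}\in\C^\times$. Consider the sum of $c_{\mathbf a}\low\bx^{\mathbf a}$ over those $\mathbf a$ for which $\bx^{\mathbf a}$ has the smallest order. It is nonzero by algebraic independence, so it equals $\low g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
Say that a cluster $\bx$ of $\cA(\Sigma)$ \emph{lies over} a cluster $\bz$ of $\cA(\Sigma^\circ)$ if $\low\bx$ and $\bz$ generate the same subgroup of $K(f)^\times$. Equivalently,
\begin{equation}\label{eq:e}
\low{x_i}=\prod_jz_j^{e_{ij}}\qquad\text{for an integer matrix $(e_{ij})$ of determinant $\pm1$.}
\end{equation}
In this case $\low\bx$ is algebraically independent, and $e_{ij}\ge0$ for mutable $z_j$ by Lemma~\ref{lem:laurent}(1). By the same lemma, the lowest term of a cluster monomial in $\bx$ is a cluster monomial in $\bz$. So it suffices to show that every cluster of $\cA(\Sigma)$ lies over some cluster of $\cA(\Sigma^\circ)$.

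The initial cluster lies over itself. Suppose that $\bx$ lies over $\bz$, and let $\bx'$ be obtained from $\bx$ by the exchange relation $x_kx_k'=M_1+M_2$. If $M_1$ and $M_2$ have different orders, then $\low{x_k}\,\low{x_k'}$ is $\low{M_1}$ or $\low{M_2}$, a monomial in the $\low{x_i}$ with $i\ne k$. Then $\bx'$ also lies over $\bz$.

Now suppose that the orders are equal. We show that $\bx'$ lies over a mutation of $\bz$. We have
\[\low{x_k}\,\low{x_k'}=\low{M_1}+\low{M_2}=:P,\]
and $P$ is a nonzero non-unit of $D:=\C[\low{x_i}^{\,\pm1}:i\ne k]$. Hence $\low{\bx'}$ is algebraically independent. By Lemma~\ref{lem:laurent}(2), the ring
\[L:=D\bigl[\low{x_k'}^{\,\pm1}\bigr]\]
contains the lowest term of every nonzero element of $\cA(\Sigma)$. So it contains every cluster variable of $\cA(\Sigma^\circ)$ and, by \eqref{eq:hyp}, the inverse of every frozen one.

We first locate the vertex at which to mutate $\bz$. Write $z_j=u_j\low{x_k}^{\,a_j}$, where $u_j$ is a Laurent monomial in the $\low{x_i}$ with $i\ne k$. Since $z_j\in L$, Lemma~\ref{lem:divide} gives $a_j\ge0$. If $z_j$ is frozen, then also $z_j^{-1}\in L$, and so $a_j=0$. Comparing exponents of $\low{x_k}$ in \eqref{eq:e} gives
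\[\sum_je_{ij}a_j=\delta_{ik}\qquad\text{for all } i,\]
and every term in these sums is a nonnegative integer. Taking $i=k$, we find a mutable $z_j$ with $e_{kj}=a_j=1$. Taking $i\ne k$, we find that $e_{ij}=0$ for this $j$. Therefore deleting row $k$ and column $j$ from the matrix in \eqref{eq:e} leaves a matrix of determinant $\pm1$. It follows that $\{\low{x_i}:i\ne k\}$ and $\{z_l:l\ne j\}$ generate the same group. In particular,
\[D=\C[z_l^{\pm1}:l\ne j]\qquad\text{and}\qquad z_j=u_j\low{x_k}.\]

Let $\bz'$ be the mutation of $\bz$ at $j$, with exchange relation $z_jz_j'=Q\in D$. We have
\[u_j^{-1}Q/\low{x_k}=z_j'\in L\qquad\text{and}\qquad u_jP/z_j=\low{x_k'}\in D[(z_j')^{\pm1}],\]
where the second containment is Lemma~\ref{lem:laurent}(1) for $\bz'$. By Lemma~\ref{lem:divide}, $P$ and $Q$ divide each other in $D$. Both are sums of two distinct Laurent monomials, so the unit $P/Q$ of $D$ has coefficient $1$. Hence $\low{x_k'}/z_j'=u_jP/Q$ is a Laurent monomial in $\{z_l:l\ne j\}$, and $\bx'$ lies over $\bz'$.
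\end{proof}

\section{Completing the proofs}\label{sec:finish}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
The statement about mutations is Proposition~\ref{prop:words}. It shows that the cluster algebra and its cluster monomials depend only on $(v,w)$. Next, Theorem~\ref{thm:B} for $(v,w)$ implies Theorem~\ref{thm:A} for $(v,w)$. Indeed, each $p_{w^{-1}[i]}$ is invertible in $\cA(\Sigma_{v,\bw})$, so the image of $\cA(\Sigma_{v,\bw})$ in $\C[\rich{v,w}]$ then contains all the generators in Lemma~\ref{lem:generators}. We prove Theorem~\ref{thm:B} by descending induction on $\ell(w)$.

\medskip
\noindent\emph{Base case.} Let $w=w_0$, and let $J$ be a set of size $i$ with $p_J\ne0$, so that $v^{-1}[i]\le J$. If $J=[i]$, then $p_J=1$. Otherwise, let $u$ be the shortest permutation with $u[i]=J$. A reduced expression $s_{i_1}\cdots s_{i_k}$ for $u$ has $i_k=i$. Extend its reverse on the left to a reduced expression $\bw$ for $w_0$. Then $J_k=J$, so $p_J$ is a chamber minor of $(v,\bw)$ by Lemma~\ref{lem:chambers}(2). Hence it is a cluster monomial.

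\medskip
\noindent\emph{Inductive step.} Let $v\le w<w_0$, and choose $i$ with $w^+=s_iw>w$. Both theorems hold for $(v,w^+)$ by induction. Put $\Sigma=\Sigma_{v,s_i\bw}$. By Proposition~\ref{prop:nested}(1), its cluster is $(\bz,f)$, where $\bz$ is the cluster of $\Sigma_{v,\bw}$. Obtain $\Sigma^\circ$ from $\Sigma$ by freezing every vertex which is frozen in $\Sigma_{v,\bw}$. By Proposition~\ref{prop:nested}(2), $\Sigma^\circ$ is $\Sigma_{v,\bw}$ together with an isolated frozen vertex $f$. So we are in the setting of Section~\ref{sec:low}, with $K=\C(\bz)$. By Theorem~\ref{thm:Lec}(c), restriction identifies $K$ with a field of rational functions on $\rich{v,w}$.

Let $Y=\rich{v,w}\sqcup\rich{v,w^+}$, and let $h\in\C[Y]$ be a function whose restriction to $\rich{v,w}$ is not zero. By Theorem~\ref{thm:A} for $(v,w^+)$, there is a unique $g\in\cA(\Sigma)$ which agrees with $h$ on $\rich{v,w^+}$. It is nonzero, as $\rich{v,w^+}$ is dense in $Y$ by Lemma~\ref{lem:Y}. We claim that
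\begin{equation}\label{eq:restrict}
g\text{ has order }0\qquad\text{and}\qquad\low g=h|_{\rich{v,w}}.
\end{equation}
By the Laurent phenomenon, we can write $f^aM(\bz)\,g=f^bS(\bz,f)$. Here $M$ is a monomial, $S$ is a polynomial with $S(\bz,0)\ne0$, and $a,b\ge0$ are not both positive. The functions $\bz$ and $f$ are regular on $N\supset Y$, so by density
\[f^aM(\bz)\,h=f^bS(\bz,f)\qquad\text{on } Y.\]
On the irreducible variety $\rich{v,w}$, the function $f$ is zero, while $M(\bz)h$ and $S(\bz,0)$ are not. This forces $a=b=0$ and $h|_{\rich{v,w}}=S(\bz,0)/M(\bz)=\low g$, which proves \eqref{eq:restrict}.

We now check hypothesis \eqref{eq:hyp}. For $z=f$, take $g=f^{-1}$. If $z$ is a frozen variable of $\Sigma_{v,\bw}$, then $z^{-1}$ is regular on $\rich{v,w}$. This is a closed subvariety of the affine variety $Y$ by Lemma~\ref{lem:Y}, so $z^{-1}$ extends to some $h\in\C[Y]$. Then \eqref{eq:restrict} provides $g\in\cA(\Sigma)$ with $\low g=z^{-1}$.

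Finally, suppose that $p_J$ is not zero on $\rich{v,w}$, and take $h=p_J|_Y$. By Theorem~\ref{thm:B} for $(v,w^+)$, the corresponding $g$ is a cluster monomial of $\cA(\Sigma)$. By Proposition~\ref{prop:low}, $\low g$ is a cluster monomial of $\cA(\Sigma^\circ)$, that is, a power of $f$ times a cluster monomial of $\cA(\Sigma_{v,\bw})$. By \eqref{eq:restrict}, the power of $f$ is trivial and $\low g=p_J|_{\rich{v,w}}$. This completes the induction.
\end{proof}

\begin{example}
Let $n=4$, $v=s_2$ and $\bw=s_3s_1s_2s_3s_1$, and write $g_{ij}$ for the matrix entries on $N$. The chamber minors are
\[p_2=g_{12},\qquad p_{124}=g_{34},\qquad p_{24}=g_{12}g_{34},\qquad p_4=g_{14},\qquad p_{234}.\]
The cluster of $\Sigma_{v,\bw}$ is $(g_{12},g_{34},g_{14},p_{234})$, and all four variables are frozen. Passing to $s_2w=w_0$ adds the frozen variable $f=p_{34}=g_{13}g_{34}-g_{14}$, and makes $g_{12}$ and $g_{34}$ mutable. The Pl\"ucker coordinate $p_3=g_{13}=(g_{14}+f)/g_{34}$ is a cluster variable for $(v,w_0)$. Its lowest term $g_{14}/g_{34}$ is its restriction to $\rich{v,w}$, and is a cluster monomial of $\cA(\Sigma_{v,\bw})$.
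\end{example}

\begin{thebibliography}{CGGLSS}

\bibitem[BFZ05]{BFZ05}
A.~Berenstein, S.~Fomin, and A.~Zelevinsky.
Cluster algebras III. Upper bounds and double Bruhat cells.
\emph{Duke Math. J.}, 126:1--52, 2005.

\bibitem[Bi26]{Bi26}
Y.~Bi.
Monoidal categories associated with Kac--Moody open Richardson varieties in symmetric type.
arXiv:2606.05184.

\bibitem[BIRS09]{BIRS}
A.~B. Buan, O.~Iyama, I.~Reiten, and J.~Scott.
Cluster structures for 2-Calabi--Yau categories and unipotent groups.
\emph{Compos. Math.}, 145:1035--1079, 2009.

\bibitem[BY25]{BY25}
H.~Bao and J.~Y. Ye.
Upper cluster structure on Kac--Moody Richardson varieties.
arXiv:2506.10382.

\bibitem[CGGLSS]{CGGLSS}
R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen, and J.~Simental.
Cluster structures on braid varieties.
arXiv:2207.11607.

\bibitem[CK22]{CK22}
P.~Cao and B.~Keller.
On Leclerc's conjectural cluster structures for open Richardson varieties.
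arXiv:2207.10184.

\bibitem[Ful97]{Ful97}
W.~Fulton.
\emph{Young tableaux}.
Cambridge University Press, 1997.

\bibitem[FZ02]{FZ02}
S.~Fomin and A.~Zelevinsky.
Cluster algebras I. Foundations.
\emph{J. Amer. Math. Soc.}, 15:497--529, 2002.

\bibitem[GL19]{GL19}
P.~Galashin and T.~Lam.
Positroid varieties and cluster algebras.
arXiv:1906.03501.

\bibitem[GL22]{GL22}
P.~Galashin and T.~Lam.
The twist for Richardson varieties.
arXiv:2204.05935.

\bibitem[GLSBS]{GLSBS}
P.~Galashin, T.~Lam, M.~Sherman-Bennett, and D.~E Speyer.
Braid variety cluster structures, I: 3D plabic graphs.
arXiv:2210.04778.

\bibitem[Ing19]{Ing19}
G.~Ingermanson.
\emph{Cluster algebras of open Richardson varieties}.
PhD thesis, University of Michigan, 2019.

\bibitem[Lec16]{Lec16}
B.~Leclerc.
Cluster structures on strata of flag varieties.
\emph{Adv. Math.}, 300:190--228, 2016.

\bibitem[M\'en22]{Men22}
E.~M\'enard.
Cluster algebras associated with open Richardson varieties: an algorithm to compute initial seeds.
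arXiv:2201.10292.

\bibitem[MMSV24]{MMSV}
K.~M\'esz\'aros, G.~Musiker, M.~Sherman-Bennett, and A.~Vidinas.
Dimer face polynomials in knot theory and cluster algebras.
arXiv:2408.11156.

\bibitem[Mul13]{Mul13}
G.~Muller.
Locally acyclic cluster algebras.
\emph{Adv. Math.}, 233:207--247, 2013.

\bibitem[Qin24a]{Qin24a}
F.~Qin.
Analogs of the dual canonical bases for cluster algebras from Lie theory.
arXiv:2407.02480.

\bibitem[Qin24b]{Qin24b}
F.~Qin.
Applications of the freezing operators on cluster algebras.
arXiv:2407.03186.

\bibitem[Ric92]{Ric92}
R.~W. Richardson.
Intersections of double cosets in algebraic groups.
\emph{Indag. Math. (N.S.)}, 3:69--77, 1992.

\bibitem[SSB22]{SSB}
K.~Serhiyenko and M.~Sherman-Bennett.
Leclerc's conjecture on a cluster structure for type A Richardson varieties.
arXiv:2210.13302.

\bibitem[SSBW19]{SSBW19}
K.~Serhiyenko, M.~Sherman-Bennett, and L.~Williams.
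Cluster structures in Schubert varieties in the Grassmannian.
\emph{Proc. Lond. Math. Soc. (3)}, 119:1694--1744, 2019.

\end{thebibliography}

\end{document}
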